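% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification 1200
\parskip=\medskipamount
\NoBlackBoxes
\TagsOnRight
\NoRunningHeads
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\E{\Bbb E}
\def\tr{\operatorname{tr}}

\topmatter
\title
Translation Invariant Kashin Splittings on Compact Groups
\endtitle
\endtopmatter
\document

\noindent
{\bf (0). Summary}

Let $G$ be a compact group with normalized Haar measure. This note is concerned with orthogonal decompositions
$$
L^2(G)=X\oplus X^\perp\tag 0.1
$$
of the complex space $L^2(G)$ for which
$$
\Vert f\Vert_2\leq C\Vert f\Vert_1\ \text{ for all $f\in X$ and all $f\in X^\perp$}.\tag 0.2
$$
By Kashin's theorem [K], such splittings exist on every finite set, with an absolute constant $C$. They also exist on $[0,1]$ (Krivine, Kashin; see [P2], Ch.~7). The subspaces in these constructions are generic. The problem considered here is whether $X$ can be invariant under left translations.

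We prove that it can whenever the degrees $d_\pi$ of the irreducible representations of $G$ satisfy
$$
Z(\beta)=\sum_{\pi\in\hat G}e^{-\beta d_\pi}<\infty\ \text{ for all }\beta>0.\tag 0.3
$$
The constant in (0.2) depends only on the function $Z$. For suitable bases of the representation spaces, $X$ is spanned by the matrix coefficients $\pi_{ij}$ with $j\leq d_\pi/2$. The proportion $\frac12$ may be replaced by any $0<\theta<1$.

For Lie groups this leads to a complete answer. {\it A compact Lie group has a left invariant splitting $(0.1)$, $(0.2)$ if and only if its identity component is semisimple.} There is a similar criterion for compact $p$-adic analytic groups. For the finite non-abelian simple groups, the constant in (0.2) is absolute. Thus Euclidean sections of $\ell_1^N$ of proportional dimension can be invariant under a transitive group of coordinate permutations.

The commutative case is quite different. There an invariant space satisfying (0.2) is spanned by a $\Lambda(2)$-set in the sense of [R]. Such sets contain no parallelepipeds of large dimension ([F-P], [H]), which rules out an invariant splitting when $G$ is infinite. For abelian groups of order $N$ one may take
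$$
C\lesssim(\log N)^{1/2}(\log\log N)^{O(1)},\tag 0.4
$$
and an example of Bourgain shows that $(\log N)^{1/2}$ is needed for the Walsh system (see [T2], [G-M-P-T]). Two-sided invariance is also too much to ask, since a connected semisimple Lie group has no infinite $\Lambda(2)$-set of representations [G-T].

The restricted isometry estimates for random convolutions in [K-M-R], and their non-abelian versions in [F-G], lose powers of $\log|G|$. Random bases of representation spaces are used in [M-T-Z] to delocalize individual basis functions, whereas (0.2) concerns all their linear combinations. To our knowledge, an invariant splitting was not known for any infinite compact group, nor with bounded constants for any infinite family of finite groups.

There are two further applications. On the sphere $S^m$, $m\geq2$, every eigenspace of the Laplacian can be cut in half so that the two resulting sums satisfy (0.2). Also, on a group satisfying (0.3), a proportion $\theta$ of the columns of each Fourier coefficient of a continuous function can be prescribed freely, subject only to square summability.

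The main point is to bound a quadratic process without a logarithmic loss. Each Fourier coefficient is divided into a part spread over many directions and a part confined to a subspace of small dimension. Both are reconstructed, scale by scale, from noisy measurements that carry little information. Chaining by mutual information is taken from [A-A-V]; for recent uses of Gaussian channels in the study of suprema, see [P-Z]. The use of uniform convexity to sum over scales goes back to [T1]. The Gaussian perturbation of one factor in Lemma 5 adapts a device from [L].

\bigskip
\noindent
{\bf (1). Notation and Probabilistic Estimates}

For $f\in L^2(G)$ put $f_\pi=\int_Gf(x)\pi(x)dx$. Denoting by $\Vert\cdot\Vert_{HS}$ and $\Vert\cdot\Vert_{op}$ the Hilbert--Schmidt and operator norms, we have
$$
\Vert f\Vert_2^2=\sum_\pi d_\pi\Vert f_\pi\Vert_{HS}^2,\qquad \Vert f_\pi\Vert_{op}\leq\Vert f\Vert_1.\tag 1.1
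$$
Left translation by $y$ replaces $f_\pi$ by $\pi(y)f_\pi$. Hence any family of orthogonal projections $P_\pi$ on $\Bbb C^{d_\pi}$ defines an orthogonal projection $P$ of $L^2(G)$ with left invariant range, by
$$
(Pf)_\pi=f_\pi P_\pi.\tag 1.2
$$
Fix integers $0\leq k_\pi\leq d_\pi$. Choose the $P_\pi$ independently, each uniformly among the projections of rank $k_\pi$, and set
$$
Q_\pi=P_\pi-\frac{k_\pi}{d_\pi}I,\qquad Q=(Q_\pi).
$$
Then $\E Q_\pi=0$ and $\Vert Q_\pi\Vert_{op}\leq1$. Below, $C$ stands for absolute constants unless a dependence is indicated.

An $L$-Lipschitz real function $F$ on $(U(d),\Vert\cdot\Vert_{HS})$ satisfies $\E e^{F-\E F}\leq e^{CL^2/d}$ (see [M], Ch.~5). If $P_0$ is a projection and $M$ is Hermitian, then $U\mapsto d\tr(MUP_0U^*)$ is $2d\Vert M\Vert_{HS}$-Lipschitz. Therefore every finitely supported family of Hermitian matrices $M_\pi$ satisfies
$$
\E\exp\Big(\sum_\pi d_\pi\tr(M_\pi Q_\pi)\Big)\leq\exp\Big(C_0\sum_\pi d_\pi\Vert M_\pi\Vert_{HS}^2\Big),\tag 1.3
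$$
with $C_0$ absolute.

We write $D(\cdot\Vert\cdot)$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. Besides the chain rule and the data processing inequality, we use two standard variational bounds. If $V'$ has the law of $V$ and is independent of $U$, then
$$
\E\Phi(U,V)\leq I(U;V)+\log\E e^{\Phi(U,V')}\tag 1.4
$$
for bounded $\Phi$. For any probability measure $\nu$ on the range of $V$,
$$
I(U;V)\leq\E\, D\big(\text{law}(V|U)\,\Vert\,\nu\big).\tag 1.5
$$

A complex vector or matrix is called standard Gaussian if the real and imaginary parts of its entries are independent $N(0,1)$ variables. Let $u$ be a finitely valued random vector, $g$ an independent standard Gaussian and $Y_s=\sqrt s\,u+g$. The identity of [G-S-V] states that
$$
I(u;Y_t)=\frac12\int_0^t\E\big|u-\E[u|Y_s]\big|^2ds.\tag 1.6
$$

Finally, $L^{4/3}$ is $2$-uniformly convex. By [P1], every $L^{4/3}$-valued martingale $(m_j)_{0\leq j\leq l}$ therefore satisfies
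$$
\sum_{j=1}^l\E\Vert m_j-m_{j-1}\Vert_{4/3}^2\leq C\,\E\Vert m_l\Vert_{4/3}^2.\tag 1.7
$$

\bigskip
\noindent
{\bf (2). Preliminary Lemmas}

We first bound the information in a noisy measurement by the distance it moves the conditional mean.

\proclaim{Lemma 1}
Let $f$ be a finitely valued random element of $L^2(G)$. Let $\vp_1,\ldots,\vp_l$ be fixed functions with $\sum_i|\vp_i(x)|^2\leq B$ for all $x$. Put $u=(\langle f,\vp_i\rangle)_{i\leq l}$ and $Y_t=\sqrt t\,u+g$, where $g$ is standard Gaussian and independent of $f$. Then
$$
I(f;Y_t)\leq C(tB)^{1/2}\Big(\E\big\Vert\E[f|Y_t]-\E f\big\Vert_{4/3}^2\Big)^{1/2}.\tag 2.1
$$
\endproclaim

\noindent
{\bf Proof.}

Identify $\Bbb C^l$ with $\Bbb R^{2l}$, and let $h_s=\E[f|Y_s]-\E f$. By Bayes' formula, the Jacobian of $y\mapsto\E[u|Y_s=y]$ is $\sqrt s$ times the conditional covariance of $u$. Gaussian integration by parts gives
$$
\sqrt s\ \E\big|u-\E[u|Y_s]\big|^2=\E\big[g\cdot(\E[u|Y_s]-\E u)\big]=\E\operatorname{Re}\Big\langle h_s,\sum_ig_i\vp_i\Big\rangle.\tag 2.2
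$$
Since $\E\Vert\sum g_i\vp_i\Vert_4^4\leq8B^2$, the right side is at most $CB^{1/2}(\E\Vert h_s\Vert_{4/3}^2)^{1/2}$.

For $s\leq t$, the pair $(f,Y_s)$ has the same law as $(f,\sqrt{s/t}\,Y_t+\sqrt{1-s/t}\,g')$, with $g'$ an independent standard Gaussian. Jensen's inequality then gives $\E\Vert h_s\Vert_{4/3}^2\leq\E\Vert h_t\Vert_{4/3}^2$. Since $I(f;Y_t)=I(u;Y_t)$, substitution in (1.6) proves (2.1).

\medskip

For the rest of this section assume (0.3), fix $0<\ve<1$, and put
$$
\gather
\eta=\eta(\ve)=\ve^{14}\big(1+Z(\ve^6)\big)^{-1/2},\tag 2.3\\
T_\eta=\{f:\ \Vert f\Vert_2\leq1,\ \Vert f\Vert_1\leq\eta\}.
\endgather
$$
By H\"older's inequality, $\Vert f\Vert_{4/3}\leq\eta^{1/2}\leq\ve^7$ on $T_\eta$.

Let $T\subset T_\eta$ be a finite set of trigonometric polynomials, and let $f=f(Q)$ be any measurable $T$-valued function of $Q$. We restrict $\pi$ to the finite set of representations occurring in $T$.

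The {\it level} of a number $a>0$ is the integer $n$ with $2^{-n}\leq a<2^{1-n}$. We need the levels of the squared nonzero singular values of $f_\pi$, and of their average $d_\pi^{-1}\Vert f_\pi\Vert_{HS}^2$. By (1.1), these numbers are at most $\eta^2$. Let $n$ range over a finite interval of integers which contains all these levels, for all $f\in T$, and on which $2^{-n}\leq\eta^2$. Thus $\sum_n2^{-n}\leq2\eta^2$.

We observe $f$ in stages, in increasing order of $n$. A random variable is called {\it fresh} if it is independent of $Q$ and of all randomness used before.

At stage $n$ we first reveal a family $S_n=(V_{n,\pi})_\pi$ of matrices of sizes $d_\pi\times r_{n,\pi}$, where $r_{n,\pi}\geq0$. This family, including the sizes, is a function of $f$ and of fresh randomness. Next we reveal
$$
Y_{n,\pi}=V_{n,\pi}^*f_\pi+\ve(2^nd_\pi)^{-1/2}g_{n,\pi},\tag 2.4
$$
where the $g_{n,\pi}$ are fresh standard Gaussian matrices. Let $O_n$ denote everything revealed up to and including stage $n$, and define
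$$
B_n=\sum_\pi d_\pi\Vert V_{n,\pi}\Vert_{HS}^2,\qquad J=\sum_n2^{-n}I(f;O_n).
$$

\proclaim{Lemma 2}
For any such scheme,
$$
J\leq2\sum_n2^{-n}I(f;S_n)+C\ve^6\Big(\sum_n2^{-n}\E B_n\Big)^{1/2}.\tag 2.5
$$
\endproclaim

\noindent
{\bf Proof.}

Write $Y_n=(Y_{n,\pi})_\pi$. Given $f$, the family $S_n$ is independent of $O_{n-1}$. Hence $I(f;S_n|O_{n-1})\leq I(f;S_n)$. The chain rule and summation of a geometric series give
$$
J\leq2\sum_n2^{-n}\big[I(f;S_n)+I(f;Y_n|O_{n-1},S_n)\big].\tag 2.6
$$
The entries of the matrices $d_\pi^{1/2}V_{n,\pi}^*f_\pi$ have the form $\langle f,\vp_i\rangle$, where
$$
\sum_i|\vp_i(x)|^2=\sum_\pi d_\pi\Vert V_{n,\pi}^*\pi(x)\Vert_{HS}^2=B_n.
$$
Apply Lemma 1 conditionally on $(O_{n-1},S_n)$, with $t=2^n\ve^{-2}$. After averaging and using Cauchy--Schwarz, we obtain
$$
I(f;Y_n|O_{n-1},S_n)\leq C\ve^{-1}(2^n\E B_n)^{1/2}\delta_n,
$$
where
$$
\delta_n^2=\E\big\Vert\E[f|O_n]-\E[f|O_{n-1},S_n]\big\Vert_{4/3}^2.
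$$
These differences are distinct increments of one martingale. By (1.7),
$$
\sum_n\delta_n^2\leq C\,\E\Vert f\Vert_{4/3}^2\leq C\ve^{14}.
$$
Substituting in (2.6) and applying Cauchy--Schwarz in $n$ gives (2.5).

\proclaim{Lemma 3}
Let $A_{n,\pi}$ be matrices with $d_\pi$ columns, depending on $f$. Let $\tilde A_{n,\pi}$ be matrices of the same sizes, depending only on $O_n$. Assume that
$$
\gather
\sum_{n,\pi}d_\pi\Vert A_{n,\pi}\Vert_{HS}^2\leq1,\qquad \Vert\tilde A_{n,\pi}\Vert_{op}^2\leq K2^{-n},\tag 2.7\\
\E\sum_{n,\pi}d_\pi\Vert A_{n,\pi}-\tilde A_{n,\pi}\Vert_{HS}^2\leq4\ve^2.\tag 2.8
\endgather
$$
Then
$$
\Big|\E\sum_{n,\pi}d_\pi\tr(A_{n,\pi}^*A_{n,\pi}Q_\pi)\Big|\leq C\ve+C(KJ)^{1/2}.\tag 2.9
$$
\endproclaim

\noindent
{\bf Proof.}

By (2.7) and (2.8), $\E\sum d_\pi\Vert\tilde A_{n,\pi}\Vert_{HS}^2\leq9$. Also
$$
\big|\tr\big((A^*A-\tilde A^*\tilde A)Q_\pi\big)\big|\leq\Vert A-\tilde A\Vert_{HS}\big(\Vert A\Vert_{HS}+\Vert\tilde A\Vert_{HS}\big).
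$$
Hence we may replace $A$ by $\tilde A$ in (2.9), at a cost of $8\ve$.

Put $M_{n,\pi}=\tilde A_{n,\pi}^*\tilde A_{n,\pi}$ and
$$
\xi_n=\sum_\pi d_\pi\tr(M_{n,\pi}Q_\pi),\qquad \sigma_n^2=\sum_\pi d_\pi\Vert M_{n,\pi}\Vert_{HS}^2.
$$
The operator norm bound in (2.7) gives $\sum_n2^n\E\sigma_n^2\leq9K$. Since $O_n$ is independent of $Q$ given $f$, we have $I(Q;O_n)\leq I(f;O_n)$.

Let $a>0$ and apply (1.4) to $\Phi=\pm a2^n\xi_n-C_0a^24^n\sigma_n^2$, viewed as a function of $(Q,O_n)$. By (1.3), the logarithmic term is nonpositive. Thus
$$
|\E\xi_n|\leq a^{-1}2^{-n}I(f;O_n)+C_0a2^n\E\sigma_n^2.
$$
The sum over $n$ is at most $J/a+9C_0aK$. Optimizing in $a$ proves the lemma.

\medskip

The next estimate accounts for the sizes $r_n=(r_{n,\pi})_\pi$. Take $\beta=\ve^6$ and consider the product of geometric distributions
$$
\nu(r)=\prod_\pi(1-e^{-\beta d_\pi})e^{-\beta d_\pi r_\pi}.
$$
Since $-\log(1-e^{-x})\leq2\beta^{-1}e^{-x}$ for $x\geq\beta$,
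$$
\log\frac1{\nu(r)}\leq\beta\sum_\pi d_\pi r_\pi+2\beta^{-1}Z(\beta).
$$
In view of (2.3), the condition
$$
\sum_{n,\pi}2^{-n}d_\pi r_{n,\pi}\leq1\tag 2.10
$$
therefore implies
$$
\sum_n2^{-n}\log\frac1{\nu(r_n)}\leq\ve^6+4\eta^2\ve^{-6}Z(\ve^6)\leq5\ve^6.\tag 2.11
$$

We now split $f_\pi$. For a matrix $M$, let $[M]_\lambda$ be obtained by replacing each singular value $s$ by $\min(s,\lambda)$. This is the nearest point projection onto the convex set $\{\Vert\cdot\Vert_{op}\leq\lambda\}$. In particular it is $1$-Lipschitz for $\Vert\cdot\Vert_{HS}$.

If $f_\pi\neq0$, let $n(\pi)$ be the level of $d_\pi^{-1}\Vert f_\pi\Vert_{HS}^2$, and put
$$
\lambda_\pi^2=\ve^{-4}2^{1-n(\pi)},\qquad b_\pi=[f_\pi]_{\lambda_\pi}.
$$
If $f_\pi=0$, put $b_\pi=0$. By Chebyshev's inequality,
$$
\text{$f_\pi$ has at most $\ve^4d_\pi$ singular values larger than $\lambda_\pi$}.\tag 2.12
$$
The spread part $b_\pi^*b_\pi$ and the low rank part $f_\pi^*f_\pi-b_\pi^*b_\pi$ are treated by two separate schemes.

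\proclaim{Lemma 4}
$$
\Big|\E\sum_\pi d_\pi\tr(b_\pi^*b_\pi Q_\pi)\Big|\leq C\ve.\tag 2.13
$$
\endproclaim

\noindent
{\bf Proof.}

Let $V_{n,\pi}$ be the identity matrix if $n=n(\pi)$, and the empty matrix otherwise. Then $B_n=\sum_\pi d_\pi r_{n,\pi}$ and
$$
\sum_n2^{-n}B_n=\sum_{f_\pi\neq0}2^{-n(\pi)}d_\pi^2\leq\sum_\pi d_\pi\Vert f_\pi\Vert_{HS}^2\leq1.
$$
So (2.10) holds. Since $S_n$ is determined by $r_n$, (1.5) and (2.11) give $\sum2^{-n}I(f;S_n)\leq5\ve^6$. By Lemma 2, $J\leq C\ve^6$.

For $n=n(\pi)$, take $A_{n,\pi}=b_\pi$ and $\tilde A_{n,\pi}=[Y_{n,\pi}]_{\lambda_\pi}$. The latter is determined by $O_n$. Condition (2.7) holds with $K=2\ve^{-4}$. By the Lipschitz property and (2.4),
$$
\E\sum_{n,\pi}d_\pi\Vert A_{n,\pi}-\tilde A_{n,\pi}\Vert_{HS}^2\leq2\ve^2\,\E\sum_{f_\pi\neq0}2^{-n(\pi)}d_\pi^2\leq2\ve^2.
$$
As $KJ\leq C\ve^2$, Lemma 3 gives (2.13).

\proclaim{Lemma 5}
$$
\Big|\E\sum_\pi d_\pi\tr\big((f_\pi^*f_\pi-b_\pi^*b_\pi)Q_\pi\big)\Big|\leq C\ve.\tag 2.14
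$$
\endproclaim

\noindent
{\bf Proof.}

Here we reveal the left singular vectors of $f_\pi$ after adding a large Gaussian noise. The noise keeps the information small. Because of (2.12), it has little effect on the measurements.

For each $f\in T$, fix singular value decompositions $f_\pi=\sum_is_iu_iv_i^*$. Let $W_{n,\pi}$ be the matrix with columns
$$
(1-\lambda_\pi^2/s_i^2)^{1/2}u_i,\qquad s_i>\lambda_\pi,\quad s_i^2\text{ of level }n.
$$
Let $r_{n,\pi}$ be the number of these columns, and put $A_{n,\pi}=W_{n,\pi}^*f_\pi$. The rows of $A_{n,\pi}$ are the orthogonal vectors $(s_i^2-\lambda_\pi^2)^{1/2}v_i^*$. Hence
$$
f_\pi^*f_\pi-b_\pi^*b_\pi=\sum_nA_{n,\pi}^*A_{n,\pi},\qquad\Vert A_{n,\pi}\Vert_{op}^2\leq2^{1-n}.\tag 2.15
$$
Both (2.10) and the first inequality in (2.7) follow from $\Vert f\Vert_2\leq1$. By (2.12),
$$
\sum_nr_{n,\pi}\leq\ve^4d_\pi.\tag 2.16
$$

With fresh standard Gaussian matrices $\gamma_{n,\pi}$, define
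$$
V_{n,\pi}=W_{n,\pi}+\ve^{-1}d_\pi^{-1/2}\gamma_{n,\pi}.
$$
Apply (1.5) with the following reference measure: choose the sizes according to $\nu$, and then take the centered Gaussian matrices $\ve^{-1}d_\pi^{-1/2}\gamma_{n,\pi}$. This gives
$$
I(f;S_n)\leq\E\Big[\log\frac1{\nu(r_n)}+\frac{\ve^2}2\sum_\pi d_\pi\Vert W_{n,\pi}\Vert_{HS}^2\Big].
$$
Since $\Vert W_{n,\pi}\Vert_{HS}^2\leq r_{n,\pi}$, it follows from (2.10) and (2.11) that $\sum2^{-n}I(f;S_n)\leq6\ve^2$. Also
$$
\E[B_n|f]\leq(1+2\ve^{-2})\sum_\pi d_\pi r_{n,\pi},
$$
so that $\sum2^{-n}\E B_n\leq3\ve^{-2}$. Lemma 2 now gives
$$
J\leq12\ve^2+C\ve^5\leq C\ve^2.\tag 2.17
$$

Next, by (2.4),
$$
Y_{n,\pi}-A_{n,\pi}=\ve^{-1}d_\pi^{-1/2}\gamma_{n,\pi}^*f_\pi+\ve(2^nd_\pi)^{-1/2}g_{n,\pi}.
$$
Consequently
$$
d_\pi\,\E\big[\Vert Y_{n,\pi}-A_{n,\pi}\Vert_{HS}^2\,\big|\,f\big]=2\ve^{-2}r_{n,\pi}\Vert f_\pi\Vert_{HS}^2+2\ve^22^{-n}d_\pi r_{n,\pi}.
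$$
By (2.16) and (2.10), the sum over $n$ and $\pi$ is at most $4\ve^2$.

Put $\tilde A_{n,\pi}=[Y_{n,\pi}]_\lambda$ with $\lambda^2=2^{1-n}$. By (2.15) this truncation fixes $A_{n,\pi}$, so it does not increase the error. Thus (2.7) and (2.8) hold with $K=2$. Lemma 3, (2.15) and (2.17) give (2.14).

\medskip

Combining the last two lemmas gives the main estimate.

\proclaim{Proposition 1}
Assume $(0.3)$. For $0<\ve<1$ and $\eta$ given by $(2.3)$,
$$
\E\sup_{f\in T_\eta}\Big|\sum_\pi d_\pi\tr(f_\pi^*f_\pi Q_\pi)\Big|\leq C\ve.\tag 2.18
$$
\endproclaim

\noindent
{\bf Proof.}

Denote the sum by $q(f)$. It is real and continuous on $L^2(G)$. By (0.3), $\hat G$ is countable. Any $L^2$-approximation of $(1-\delta)f$, $f\in T_\eta$, with error at most $\delta\eta$ lies in $T_\eta$. Hence $T_\eta$ has a countable dense subset of trigonometric polynomials.

By monotone convergence, it suffices to take the supremum over a finite set $T$ of such polynomials, with $0\in T$. Then $\max_T|q|\leq\max_Tq-\min_Tq$. Apply Lemmas 4 and 5 first with $f(Q)$ a maximizer of $q$ on $T$, and then with $f(Q)$ a minimizer. This proves (2.18).

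\bigskip
\noindent
{\bf (3). Invariant splittings and applications}

\proclaim{Proposition 2}
Let $G$ satisfy $(0.3)$, let $0<\theta<1$, and assume $|k_\pi-\theta d_\pi|\leq1$ for all $\pi$. Let $X$ be the range of the random projection $(1.2)$. For $0<\ve<1$ and $\eta$ given by $(2.3)$,
$$
\E\sup_{f\in T_\eta}\big|\,\Vert Pf\Vert_2^2-\theta\Vert f\Vert_2^2\,\big|\leq C\ve.\tag 3.1
$$
With probability at least $\frac12$, the left invariant spaces $X$ and $X^\perp$ satisfy $(0.2)$ with a constant depending only on $\theta$ and on an upper bound for the function $Z$.
\endproclaim

\noindent
{\bf Proof.}

With $q$ as above,
$$
\Vert Pf\Vert_2^2-\theta\Vert f\Vert_2^2=q(f)+\sum_\pi(k_\pi-\theta d_\pi)\Vert f_\pi\Vert_{HS}^2.
$$
For $f\in T_\eta$, the terms with $d_\pi\geq1/\ve$ contribute at most $\ve$ in absolute value. There are at most $eZ(\ve^6)$ other terms, each bounded by $d_\pi\eta^2\leq\eta^2/\ve$. They contribute at most $3\ve$. So (3.1) follows from Proposition 1.

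Put $\theta_0=\min(\theta,1-\theta)$ and take $\ve=c\theta_0$, with $c$ a small absolute constant. With probability at least $\frac12$, the supremum in (3.1) is at most $\theta_0/2$. Fix such an outcome.

If $E\subset G$ has measure at most $\eta^2$, every unit vector of $L^2$ supported in $E$ lies in $T_\eta$. Hence, as operators on $L^2(G)$,
$$
\Vert1_EP\Vert^2=\Vert P1_E\Vert^2\leq\theta+\frac{\theta_0}2\leq1-\frac{\theta_0}2.\tag 3.2
$$
Let $F\in X$ with $\Vert F\Vert_2=1$. The set $E=\{|F|>1/\eta\}$ has measure at most $\eta^2$, so (3.2) gives
$$
\frac{\theta_0}2\leq\int_{G\setminus E}|F|^2\leq\eta^{-1}\Vert F\Vert_1.\tag 3.3
$$
The same argument applies to $I-P$, with $1-\theta$ in place of $\theta$. Thus (0.2) holds with constant $2/(\theta_0\eta)$.

\medskip

In the opposite direction, the parallelepiped argument of [F-P] and [H] extends as follows.

\proclaim{Proposition 3}
Assume that some open subgroup $H$ of a compact group $G$ has infinitely many continuous one-dimensional characters. Then $G$ has no left invariant splitting $(0.1)$, $(0.2)$.
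\endproclaim

\noindent
{\bf Proof.}

Let $X$ be closed and left invariant. Write $G$ as a disjoint union of cosets $Hy_1,\ldots,Hy_h$. This identifies $L^2(G)$ with $L^2(H)\otimes\Bbb C^h$, where $\Bbb C^h$ carries the normalized counting measure.

Let $\Gamma$ be the infinite abelian group of characters of $H$. For $\chi\in\Gamma$, the space $\chi\otimes\Bbb C^h$ is an isotypic component of the left action of $H$. It is therefore preserved by the projection onto $X$. Choose a unit vector $u_\chi$ such that $\chi\otimes u_\chi$ lies in $X$ or in $X^\perp$.

Fix $\delta>0$. Colour $\chi$ by which of these two cases occurs, and by a point nearest to $u_\chi$ in a finite $\delta$-net of the unit sphere of $\Bbb C^h$.

Given $m$ and $R$, we may choose successively sets $\Gamma_1,\ldots,\Gamma_m\subset\Gamma$ of size $R$ whose $R^m$ products are distinct. Indeed, each new element has to avoid only finitely many values. For $R$ large, the product Ramsey theorem gives $\chi_i\neq\chi_i'$ in $\Gamma_i$ such that the $2^m$ corresponding products have the same colour. Let $u$ be their common net point.

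For $|z_i|=1$ put
$$
F=\prod_{i=1}^m(\chi_i+z_i\chi_i')=\sum_\chi c_\chi\chi.
$$
Then $\Vert F\Vert_2=2^{m/2}$, while the average of $\Vert F\Vert_1$ over the $z_i$ equals $(4/\pi)^m$. Fix the $z_i$ so that $\Vert F\Vert_1\leq(4/\pi)^m$.

The function $F'=\sum c_\chi\,\chi\otimes u_\chi$ lies in $X$ or in $X^\perp$. By orthogonality, $\Vert F'\Vert_2=\Vert F\Vert_2$ and $\Vert F'-F\otimes u\Vert_2\leq\delta\Vert F\Vert_2$. Hence
$$
\Vert F'\Vert_1\leq\Big[\Big(\frac{2\sqrt2}\pi\Big)^m+\delta\Big]\Vert F'\Vert_2.\tag 3.4
$$
Since $2\sqrt2<\pi$ and $m,\delta$ are arbitrary, (0.2) fails.

\proclaim{Corollary 4}
A compact Lie group has a left invariant splitting $(0.1)$, $(0.2)$ if and only if its identity component is semisimple. A compact $p$-adic analytic group has one if and only if each of its open subgroups has finite abelianization.
\endproclaim

For example, $SU(2)$, $SO(3)$ and $SL_2(\Bbb Z_p)$ have such splittings, and $U(2)$ does not.

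\noindent
{\bf Proof.}

Let $G$ be a compact Lie group with identity component $G_0$ of index $h$. If $G_0$ is not semisimple, it has a nontrivial torus as a quotient, and Proposition 3 applies.

Suppose $G_0$ is semisimple of rank $l$ (the trivial group is allowed). A representation with highest weight $\sum a_i\omega_i$, where the $\omega_i$ are the fundamental weights, has degree at least $1+\max a_i$. So $G_0$ has at most $D^l$ irreducible representations of degree at most $D$. By Frobenius reciprocity, $G$ has at most $hD^l$. This implies (0.3), and Proposition 2 applies.

In the $p$-adic case, necessity again follows from Proposition 3. If all open subgroups have finite abelianization, then by [L-M] the number of irreducible representations of degree at most $D$ is bounded by a polynomial in $D$. So (0.3) holds here as well.

\proclaim{Corollary 5}
There is an absolute constant $C$ with the following property. Every finite non-abelian simple group $G$ has a left invariant subspace $X\subset L^2(G)$ satisfying $(0.2)$ and
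$$
\big|\dim X-\tfrac12|G|\big|\leq|G|^{1/2}.\tag 3.5
$$
\endproclaim

\noindent
{\bf Proof.}

By [L-S], for each fixed $s>1$ we have $\sum_\pi d_\pi^{-s}\to1$ as $|G|\to\infty$ through these groups. Taking $s=2$ gives $Z(\beta)\leq C\beta^{-2}$ uniformly.

Apply Proposition 2 with $\theta=\frac12$. We have
$$
\dim X-\tfrac12|G|=\sum_\pi\big(k_\pi-\tfrac12d_\pi\big)d_\pi.
$$
Rounding the numbers $d_\pi/2$ up or down one at a time keeps this sum at most $\frac12\max d_\pi\leq|G|^{1/2}$ in absolute value.

\proclaim{Corollary 6}
Let $m\geq2$, and let $\Cal H_k$ be the space of spherical harmonics of degree $k$ on $S^m$. There are orthogonal decompositions $\Cal H_k=\Cal H_k'\oplus\Cal H_k''$, with dimensions differing by at most one, such that
$$
\Vert f\Vert_{L^2(S^m)}\leq C_m\Vert f\Vert_{L^1(S^m)}\ \text{ if $f\in\bigoplus_k\Cal H_k'$ or $f\in\bigoplus_k\Cal H_k''$}.\tag 3.6
$$
The same holds for the spaces of homogeneous holomorphic polynomials on the unit sphere of $\Bbb C^m$.
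\endproclaim

\noindent
{\bf Proof.}

Take $G=SO(m+1)$, or $G=SU(m)$ in the holomorphic case, and fix a point $x_0$ of the sphere. Lift a function $f$ to the function $x\mapsto f(x^{-1}x_0)$ on $G$. This preserves all $L^p$-norms.

Each $\Cal H_k$ becomes an irreducible right invariant subspace. Such a subspace consists of the functions whose only nonzero coefficient is $f_\pi=uv^*$, with $\pi$ and $u$ fixed and $v\in\Bbb C^{d_\pi}$ arbitrary. The projection (1.2) preserves it and acts by $v\mapsto P_\pi v$. Apply Proposition 2 with $k_\pi=\lfloor d_\pi/2\rfloor$, and put $\Cal H_k'=P\Cal H_k$.

\medskip

The dual form of Proposition 2 is an interpolation theorem.

\proclaim{Corollary 7}
Let $G$ satisfy $(0.3)$ and let $0<\theta<1$. One can choose orthonormal bases of the representation spaces with the following property. For any $d_\pi\times d_\pi$ matrices $A_\pi$ with $\sum d_\pi\Vert A_\pi\Vert_{HS}^2\leq1$, there is a continuous function $F$ on $G$ such that $\Vert F\Vert_\infty\leq C(\theta,Z)$ and, for every $\pi$, the first $\lfloor\theta d_\pi\rfloor$ columns of $F_\pi$ and $A_\pi$ agree.
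\endproclaim

\noindent
{\bf Proof.}

Take $P$ from Proposition 2 with $k_\pi=\lfloor\theta d_\pi\rfloor$. Choose bases in which $P_\pi$ projects onto the first $k_\pi$ coordinates. The adjoint of $P:C(G)\to X$ is the inclusion of $X$ into the space of measures on $G$. By (0.2) this adjoint is bounded below. Hence $P$ maps a ball of radius $C(\theta,Z)$ onto a set containing the unit ball of $X$. That unit ball contains the function with coefficients $A_\pi P_\pi$.

\medskip
\noindent
{\bf Remarks.}

(i) For infinite $G$, the exponent $2$ in (0.2) cannot be raised for these spaces. The supremum in (3.1) decreases with $\eta$, so it tends to $0$ almost surely. Let $E$ have small positive measure and put $f=|E|^{-1/2}1_E$. Then $\langle Pf,f\rangle\geq\theta/2$, whence
$$
\Vert Pf\Vert_p\geq\tfrac\theta2|E|^{\frac1p-\frac12}.
$$
For $p>2$ this is unbounded as $|E|\to0$, although $\Vert Pf\Vert_2\leq1$.

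(ii) The construction is random and does not give an explicit Kashin splitting. Also, Propositions 2 and 3 do not cover all compact groups. Outside the two classes in Corollary 4, we do not have a necessary and sufficient condition.

\Refs
\widestnumber\no{XXXXXXXX}

\ref\no{[A-A-V]}\by A.~Asadi, E.~Abbe, S.~Verd\'u
\paper Chaining mutual information and tightening generalization bounds
\jour NeurIPS 2018, arXiv:1806.03803\endref

\ref\no{[F-P]}\by J.~Fournier, L.~Pigno
\paper Analytic and arithmetic properties of thin sets
\jour Pacific J. Math. 105 (1983), 115--141\endref

\ref\no{[F-G]}\by H.~F\"uhr, T.~Gilles
\paper The restricted isometry property for measurements from group orbits
\jour arXiv:2502.14663\endref

\ref\no{[G-T]}\by S.~Giulini, G.~Travaglini
\paper $L^p$-estimates for matrix coefficients of irreducible representations of compact groups
\jour Proc. AMS 80 (1980), 448--450\endref

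\ref\no{[G-M-P-T]}\by O.~Gu\'edon, S.~Mendelson, A.~Pajor, N.~Tomczak-Jaegermann
\paper Majorizing measures and proportional subsets of bounded orthonormal systems
\jour Rev. Mat. Iberoam. 24 (2008), 1075--1095\endref

\ref\no{[G-S-V]}\by D.~Guo, S.~Shamai, S.~Verd\'u
\paper Mutual information and minimum mean-square error in Gaussian channels
\jour IEEE Trans. Inform. Theory 51 (2005), 1261--1282\endref

\ref\no{[H]}\by K.~Hare
\paper Arithmetic properties of thin sets
\jour Pacific J. Math. 131 (1988), 143--155\endref

\ref\no{[K]}\by B.~Kashin
\paper The widths of certain finite-dimensional sets and classes of smooth functions
\jour Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351\endref

\ref\no{[K-M-R]}\by F.~Krahmer, S.~Mendelson, H.~Rauhut
\paper Suprema of chaos processes and the restricted isometry property
\jour Comm. Pure Appl. Math. 67 (2014), 1877--1904\endref

\ref\no{[L]}\by R.~Lata\l a
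\paper Estimates of moments and tails of Gaussian chaoses
\jour Ann. Probab. 34 (2006), 2315--2331\endref

\ref\no{[L-S]}\by M.~Liebeck, A.~Shalev
\paper Fuchsian groups, finite simple groups and representation varieties
\jour Invent. Math. 159 (2005), 317--367\endref

\ref\no{[L-M]}\by A.~Lubotzky, B.~Martin
\paper Polynomial representation growth and the congruence subgroup problem
\jour Israel J. Math. 144 (2004), 293--316\endref

\ref\no{[M-T-Z]}\by M.~Magee, J.~Thomas, Y.~Zhao
\paper Quantum unique ergodicity for Cayley graphs of quasirandom groups
\jour arXiv:2204.10642\endref

\ref\no{[M]}\by E.~Meckes
\book The Random Matrix Theory of the Classical Compact Groups
\publ Cambridge Univ. Press\yr 2019\endref

\ref\no{[P-Z]}\by R.~Pathak, N.~Zhivotovskiy
\paper A remark on the majorizing measures theorem for general processes
\jour arXiv:2606.03973\endref

\ref\no{[P1]}\by G.~Pisier
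\paper Martingales with values in uniformly convex spaces
\jour Israel J. Math. 20 (1975), 326--350\endref

\ref\no{[P2]}\by G.~Pisier
\book Factorization of Linear Operators and Geometry of Banach Spaces
\publ CBMS Regional Conf. Ser. 60, AMS\yr 1986\endref

\ref\no{[R]}\by W.~Rudin
\paper Trigonometric series with gaps
\jour J. Math. Mech. 9 (1960), 203--227\endref

\ref\no{[T1]}\by M.~Talagrand
\paper Sections of smooth convex bodies via majorizing measures
\jour Acta Math. 175 (1995), 273--300\endref

\ref\no{[T2]}\by M.~Talagrand
\paper Selecting a proportion of characters
\jour Israel J. Math. 108 (1998), 173--191\endref

\endRefs
\enddocument
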